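# Planar Quantum Search at Every Error Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of quantum search on the $L\times L$ lattice, $N=L^2$, at every error probability. With an unknown number of marked vertices, error $2^{-s}$ takes $\Theta(\sqrt{Ns\ln(eN/s)})$ local steps for all $2\le s\le N$. Li's recent $\Omega(\sqrt{N\log N})$ bound is the case of constant $s$. At error $1/N$ the cost rises to $\Theta(\sqrt N\log N)$. The lower bound comes from a simulation theorem that turns any local algorithm into an ordinary query algorithm while keeping the root-logarithmic penalty of the plane. Its proof uses the electrostatic potential to define a frame that moves with the walker. In this frame queries reveal nothing, and each hop is a weak query. Together with matching algorithms, the theorem also gives the complexity of every symmetric function of the marks at every error, and a strong direct product theorem for listing them.

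---

The query complexity of Grover search [1] is known far beyond constant error. Failure probability $2^{-s}$ costs $\Theta(\sqrt{Ns})$ queries when the number of solutions is unknown [2], and this bound extends to all symmetric functions [3]. Finding $k$ solutions costs $\Omega(\sqrt{Nk})$ queries even with exponentially small success probability [4]. These refinements matter whenever search is used many times inside a larger computation. We ask what becomes of them when the data lie on a square lattice and the searcher has to travel.

Aaronson and Ambainis formulated this spatial problem [5]. Coined walks find one marked vertex in $O(\sqrt N\log N)$ steps [6], which Tulsi improved to $O(\sqrt{N\log N})$ [7]. Other walks detect or find one of several marks [8–10], and recent work treats exact search for a single mark [11]. Li proved that Tulsi's scaling is optimal, using an overlap weighted by an electrostatic potential [12]. Li also obtained $\Theta(\sqrt{N\log(N/k)})$ for a known number $k$ of marks at fixed error, and left matching bounds for an unknown number open. For error $2^{-s}$, Refs. [2,12] together give $\Omega(\sqrt{N(s+\log N)})$, whereas repeating a detection walk costs $O(s\sqrt{N\log N})$. To our knowledge, nothing sharper was known.

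There are three obstacles to closing this gap. First, the weighted overlap stops improving once the marked and unmarked runs are nearly orthogonal, so it cannot distinguish a small error from a tiny one. Second, the polynomial arguments that handle tiny errors count only queries, and miss the cost of motion. Third, the small-error algorithm of Ref. [2] needs a rotation angle fixed by the number of solutions. On a lattice the angle also depends on their arrangement.

Here we show that the costs of confidence and of planar motion multiply. Rather than bounding one overlap, we simulate the whole local algorithm by a query algorithm with exponentially small error. Query lower bounds then transfer to the lattice with an extra root-logarithmic factor. For the upper bounds we replace bounded-error walks by exact tests of variable duration, and sum coherently over the durations.

*Model.* We use the spatial query model of Refs. [5,12], with state space $\mathcal H=\bigoplus_x\mathcal H_x$ and workspaces of any finite dimension. A local step is an input-independent unitary whose blocks join only equal or adjacent vertices. A query applies a unitary $O_x$ to $\mathcal H_x$ at each marked vertex $x$. This unitary may depend on $x$ and on time, but not on which other vertices are marked. An algorithm uses a fixed number $T$ of local steps. Queries and on-site unitaries are free.

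Our lower bounds hold on the torus, with any input-independent initial state and any final measurement. Our algorithms start at a corner of the open lattice and use $O(1)$ membership queries per step. All results therefore hold for both boundary conditions. For an error $2^{-N}\le\varepsilon\le1/4$ we write $s=\lceil\log_2(1/\varepsilon)\rceil$.

*Electrostatic frame.* Place $n$ disjoint cells on the lattice, and choose in cell $i$ a cluster $M_i$ of $\kappa$ vertices at a random position $m$. A string $z\in\{0,1\}^n$ specifies the marked set
$$\mathcal M_z=\bigcup_{i:z_i=1}M_i .$$
Keep each position in a quantum register, as in adversary and compressed-oracle arguments [13,14]. When the walker is at $x$, take the reference state of register $i$ to be
$$|\psi_i(x)\rangle\ \propto\ \sum_m w(x,m)\,|m\rangle ,\tag{1}$$
where $w$ is a truncated logarithmic potential that vanishes on the cluster. This is the type of weight introduced in Ref. [12], now used to define a change of frame.

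In the state (1) the walker never stands on the cluster, so a query cannot tell whether the cell is marked or empty. All dependence on $z$ moves to the hops. A hop in cell $i$ rotates the register if $z_i=1$ and leaves it alone if $z_i=0$. The field energy of $w$ bounds the rotation angle by a constant times
$$\sqrt{\frac{n}{N\ln(N/n\kappa)}}.\tag{2}$$
Each hop is thus a fractional query [15] to one bit of $z$. Converting these into ordinary queries gives the following result (Secs. S2–S4).

**Theorem 1 (Simulation).** *Let $N\ge10^6n\kappa$. There are independent random $\kappa$-element sets $M_1,\dots,M_n$, lying in fixed disjoint cells, with the following property. For every local algorithm with $T$ steps and every $0<\delta\le1/2$, there is a quantum algorithm making at most*
$$C_1\left[T\sqrt{\frac{n}{N\ln(N/n\kappa)}}+\ln\frac1\delta\right]\tag{3}$$
*queries to $z$. For every $z$, its output distribution is within total variation distance $\delta$ of the output distribution of the local algorithm on the random input $\mathcal M_z$. The constant $C_1$ is absolute.*

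*Search at high confidence.* Take $n=Bs$ cells, with $B$ a large constant. Distinguishing $z=0$ from $|z|\ge s$ with error $2^{-s}$ needs of order $\sqrt B\,s$ queries. This exceeds the second term of Eq. (3), so the first term must supply them. Clusters of size $\kappa=\lceil k/s\rceil$ enforce a promise of at least $k$ marks.

For the matching algorithm, divide the lattice into about $s$ squares and test each one. A test is repeated coherently until it returns to its initial state. The return amplitudes sum to exactly $+1$ on an empty square and $-1$ on any other, whatever the arrangement of marks. The total duration of all tests has an exponential tail, so error $2^{-s}$ costs only a constant factor more than one sweep (Secs. S6 and S7).

**Theorem 2 (Search).** *There is an absolute constant $C_0$ such that the following holds for $N\ge C_0k$. Finding a marked vertex with error $\varepsilon$, given only that there are at least $k\ge1$ of them, takes*
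$$\Theta\left(\sqrt{Ns\,\ln\frac{eN}{\max\{k,s\}}}\right)\tag{4}$$
*local steps in the worst case. The same holds for deciding between no mark and at least $k$ marks.*

For $k=1$ this is the unrestricted search problem of Ref. [5]. At $\varepsilon=1/N$, the bounds of Refs. [2,12] both give $\Omega(\sqrt{N\log N})$, and Eq. (4) gives $\Theta(\sqrt N\log N)$. At fixed error, Eq. (4) recovers the scaling of Ref. [12] without knowledge of the number of marks.

*Counting and listing.* Let $f$ be a nonconstant Boolean function of the number of marks. Let $t$ be the least integer such that $f$ is constant when this number lies in $[t,N-t]$. For example, OR has $t=1$, and the test for at least $j\le N/2$ marks has $t=j$.

**Theorem 3 (Symmetric functions).** *For $N\ge C_0$, computing $f$ with error $\varepsilon$ takes*
$$\Theta\left(\sqrt{Nr\ln(eN/r)}\right),\qquad r=\min\{t+s,N\},$$
*local steps.*

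The query complexity is $\Theta(\sqrt{Nr})$ [3]. Planar motion therefore costs a factor of order $\sqrt{\ln(eN/r)}$ for every symmetric function and every error.

**Theorem 4 (Direct product).** *For every $\gamma>0$ there is $C_\gamma$ such that the following holds for $N\ge C_\gamma k$. Listing all of exactly $k$ marks with worst-case success probability $2^{-\gamma k}$ needs $\Omega_\gamma(\sqrt{Nk\ln(N/k)})$ local steps. Success probability $1-2^{-k}$ is attained with $O(\sqrt{Nk\ln(N/k)})$ steps.*

*Discussion.* The logarithm in these bounds is the self-potential of a cluster inside one cell. A demand for higher confidence or more marks makes the hardest cells smaller, and the logarithm disappears when they shrink to constant size.

We have not optimized constants. At fixed error, the explicit bounds of Ref. [12] remain sharper in that respect, and they cover other vertex-transitive graphs. The growth with $s$ in Theorem 2 concerns an unknown number of marks, and we do not claim it for exactly one mark. Proposition 4 below holds on any graph of bounded degree and may give similar results for other geometries.

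---

# Supplemental Material

Sections S1–S5 prove Theorem 1 and the lower bounds. Sections S6 and S7 construct the matching algorithms.

## S1. Model and query bounds

A *shift* is a local step that exchanges pairs of basis states at adjacent vertices and fixes the remaining basis states. The next lemma uses the doubling argument of Ref. [16].

**Lemma 1 (Shifts).** *On a graph of maximum degree $d$, after enlarging the workspace, every local step $U$ can be implemented by on-site unitaries and $2(d^2+1)$ shifts.*

*Proof.* Take two copies of $\mathcal H$. For each vertex $y$, let $\Sigma_y$ exchange $(v,0)$ with $(0,Uv)$ for all $v\in\mathcal H_y$ and fix the orthogonal complement. Different $\Sigma_y$ move orthogonal subspaces, so their product maps $(v,0)$ to $(0,Uv)$ for every $v\in\mathcal H$. An on-site exchange of the copies completes the step.

Each $\Sigma_y$ acts only on $y$ and its neighbours. Colour the vertices with $d^2+1$ colours so that vertices of equal colour are at distance at least three. For each colour, one shift moves the contents of the neighbours of every such $y$ into spare levels at $y$. Apply $\Sigma_y$ on site and undo the shift. ∎

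We use three lower bounds for ordinary quantum query algorithms on $z\in\{0,1\}^n$.

* **(Q1)** A nonconstant symmetric function with parameter $t$ needs $\Omega(\sqrt{n(t+\log(1/\varepsilon))})$ queries at error $\varepsilon\in[2^{-n},1/3]$ [3].
* **(Q2)** For every $\gamma>0$ there is $\alpha>0$ with the following property. An algorithm that never accepts when $|z|<k$, and accepts with probability above $2^{-\gamma k}$ when $|z|=k$, makes more than $\alpha\sqrt{nk}$ queries [4].
* **(Q3)** For $2\le s\le n/2$, distinguishing $z=0$ from $|z|\ge s$ with error $\min\{1/3,2^{2-s}\}$ needs $\Omega(\sqrt{ns})$ queries.

Statement (Q3) is the two-sided form of a theorem of Ref. [2], and we repeat the argument. By Ref. [17], there are absolute constants $a\ge1$ and $b$ such that a polynomial of degree $D\le m$, bounded by one at the integers of $[0,m]$, is bounded by $ae^{bD^2/m}$ on the whole interval.

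A majority vote over $O(1)$ runs lowers the error to $e^{-s}/2a$. The symmetrized rejection probability is then a polynomial $p$ whose degree $D$ is at most a constant times the number of queries [18]. It satisfies $p(0)\ge1/2$, and $|p|\le e^{-s}/2a$ at the integers of $[s,n]$. If $D>n/2$ we are done. Otherwise Ref. [17] and the extremal property of Chebyshev polynomials give
$$\tfrac12\le p(0)\le\tfrac12\exp\left(-s+2bD^2/n+D\sqrt{8s/n}\right),$$
so $D=\Omega(\sqrt{ns})$.

## S2. Coherent sums over delays

Let $S$ be a contraction on $\mathcal P\oplus\mathcal R$, with blocks $S_{00},S_{01},S_{10},S_{11}$. Its *transfer function* is
$$\Gamma(\zeta)=S_{00}+\zeta S_{01}(I-\zeta S_{11})^{-1}S_{10}=\sum_{j\ge0}\Gamma_j\zeta^j .$$
Thus $\Gamma_j$ is the amplitude for first returning to $\mathcal P$ after $j+1$ uses of $S$.

This is the transducer setting of Belovs, Jeffery and Yolcu [19]. Chen, Gao, Wang and Zhou combined reuse circuits of different lengths to obtain additive precision costs in Hamiltonian simulation [20]. Lemmas 2 and 3 are variants of that technique, proved in the form we need.

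**Lemma 2 (Sum over delays).** *Let $\lambda>0$. Suppose $\Gamma$ extends analytically to $|\zeta|\le e^\lambda$, with $\|\Gamma\|\le e^\Lambda$ on the boundary circle, and $\Gamma(1)$ is unitary. For $0<\delta\le1/2$, put*
$$K=\left\lceil\frac{\Lambda+\ln(10/\delta^2)}{\lambda}\right\rceil .$$
*Then $\Gamma(1)$ can be applied to any state, within distance $\delta$, with $6K$ controlled uses of a unitary dilation of $S$ or its inverse. All other operations act only on ancilla qubits and on labels of direct summands.*

*Proof.* Work on $\mathcal P_0\oplus\dots\oplus\mathcal P_{4K-1}\oplus\mathcal R$, where each $\mathcal P_j$ is a copy of $\mathcal P$. Define a unitary $\mathsf U$ in three stages.

1. Rotate the label $0$ to the uniform superposition of all $4K$ labels.
2. For $j=0,\dots,2K-1$, apply $S$ to $\mathcal P_j\oplus\mathcal R$, with a fresh ancilla for each dilation.
3. Rotate the uniform superposition of the labels $K,\dots,2K-1$ to the label $0$.

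Let $\Pi$ project onto $\mathcal P_0$ with all ancillas zero. For $j'\le j<2K$, stage 2 has block $\Gamma_{j-j'}$ from $\mathcal P_{j'}$ to $\mathcal P_j$, and its blocks with $j'>j$ vanish. Hence
$$Y=\Pi\mathsf U\Pi=\frac1{2K}\sum_{j=K}^{2K-1}\sum_{i\le j}\Gamma_i .$$
Cauchy's formula gives
$$\Gamma(1)-2Y=\frac1K\oint_{|\zeta|=e^\lambda}\frac{d\zeta}{2\pi\mathrm i\zeta}\,\Gamma(\zeta)\,\frac{\zeta^{-K-1}(1-\zeta^{-K})}{(1-\zeta^{-1})^2}.$$
The mean of $|1-\zeta^{-1}|^{-2}$ on this circle is $(1-e^{-2\lambda})^{-1}$. Since $\lambda K\ge1$,
$$\|\Gamma(1)-2Y\|\le\frac{e^{\Lambda-\lambda K}}{K\sinh\lambda}\le\frac{\delta^2}{10}.$$

Now apply oblivious amplitude amplification [21]. The unitary $-\mathsf U(2\Pi-I)\mathsf U^\dagger(2\Pi-I)\mathsf U$ has block $3Y-4YY^\dagger Y$. As $\Gamma(1)$ is unitary, this block is within $5\cdot\delta^2/10$ of $\Gamma(1)$. The output therefore has real overlap at least $1-\delta^2/2$ with the ideal output. ∎

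## S3. The moving frame

**Lemma 3 (Small phases).** *Consider a circuit of $z$-independent unitaries and $J$ phase gates. Each phase gate is diagonal in a $z$-independent basis, with entries $e^{\mathrm i\phi z_i}$. Here $i$ and $\phi$ may depend on the basis vector, and $|\phi|\le\phi_0$. The circuit can be implemented within distance $\delta$ with $O(J\phi_0+\ln(1/\delta))$ queries.*

*Proof.* We may take $|\phi|\le\pi$. Split each gate into eight equal factors and absorb known phases into the other unitaries. The entries become $e^{-\mathrm i\chi u}$, with $u=(-1)^{z_i}$ and $|\chi|=|\phi|/16<1/5$. Define
$$g_\chi(v)=\left[\cos\chi-\mathrm i\sin\chi\,\frac{3v-v^3}{2}\right]\left[1-2|\chi|(1-v^2)\right].$$
Then $g_\chi(u)=e^{-\mathrm i\chi u}$ for $u=\pm1$. At $v=e^{\mathrm i\omega}$, the squared moduli of the two factors are
$$1+3\sin^2\!\chi\,\sin^2\!\omega+2\sin2\chi\,\sin^3\!\omega\ \le\ 1+(4|\chi|+3\chi^2)\sin^2\!\omega$$
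and $1-(8|\chi|-16\chi^2)\sin^2\omega$. Since $|\chi|\le4/19$, it follows that $|g_\chi|\le1$ on the unit circle. On $|v|=2$,
$$|g_\chi|\le(1+7|\chi|)(1+6|\chi|)\le e^{13|\chi|}.$$

A polynomial of degree at most five that is bounded by one on the unit circle is the upper-left entry of a product of fixed $2\times2$ unitaries and five matrices $\mathrm{diag}(v,1)$ [22]. The whole circuit is therefore a product of $z$-independent contractions and controlled phase queries $\mathsf Z$, where $\mathsf Z|i\rangle=(-1)^{z_i}|i\rangle$. Replace each $\mathsf Z$ by $\zeta\mathsf Z$ and call the result $\Gamma(\zeta)$. This is a polynomial, $\Gamma(1)$ is the original unitary circuit, and $\|\Gamma(\zeta)\|\le e^{7J\phi_0}$ on $|\zeta|=2$.

To realize $\Gamma$ as a transfer function, give each controlled query its own summand of $\mathcal R$. Let $S$ run through the product, but at each query exchange the component to be queried with the content of that summand. At the end, apply $\mathsf Z$ to all of $\mathcal R$ at once. This costs one query.

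For an input $\xi\in\mathcal P$, the equation $y=\zeta(S_{10}\xi+S_{11}y)$ says that each summand of $y\in\mathcal R$ holds $\zeta\mathsf Z$ times the component deposited there. The output $S_{00}\xi+S_{01}y$ is thus $\Gamma(\zeta)\xi$. Apply Lemma 2 with $\lambda=\ln2$. ∎

Let $M_1,\dots,M_n$ be independent random vertex sets with laws $\mu_i$, and write $|\mu_i\rangle=\sum_M\sqrt{\mu_i(M)}\,|M\rangle$.

**Proposition 4 (Moving frame).** *On a graph of maximum degree $d$, suppose there are unit vectors $|\psi_i(x)\rangle$ with nonnegative entries such that:*

1. *$\langle M|\psi_i(x)\rangle=0$ whenever $x\in M$;*
2. *the regions $\{x:\psi_i(x)\ne\mu_i\}$ are pairwise at distance at least two;*
3. *$\|\psi_i(x)-\psi_i(y)\|\le\theta$ on every edge $\{x,y\}$.*

*Then every $T$-step local algorithm on the random input $\mathcal M_z$ can be simulated, within total variation distance $\delta$, with $O(d^2\theta T+\ln(1/\delta))$ queries to $z$.*

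*Proof.* Use Lemma 1 to express all motion by shifts. Attach registers in the state $\bigotimes_i|\mu_i\rangle$. Let $\mathsf O_z$ apply $O_x$ at $x$ when $x\in M_i$ for some $i$ with $z_i=1$. The registers act only as controls, so running the algorithm with $\mathsf O_z$ gives the required average over inputs.

*Frame.* Write $\mathrm{Ref}(v)=2|v\rangle\langle v|/\|v\|^2-I$, and put
$$\mathsf V_i(x)=\mathrm{Ref}(\mu_i+\psi_i(x))\,\mathrm{Ref}(\mu_i).$$
This maps $\mu_i$ to $\psi_i(x)$, and it is the identity when the two coincide. Nonnegativity gives $\|\mu_i+\psi_i(x)\|\ge\sqrt2$. Together with $\|\mathrm{Ref}(v)-\mathrm{Ref}(v')\|\le2\|v-v'\|/\|v\|$, this yields
$$\|\mathsf V_i(x)-\mathsf V_i(y)\|\le\sqrt2\,\theta\tag{S1}$$
on every edge. Let $\mathsf V_z$ act as $\bigotimes_i\mathsf V_i(x)^{z_i}$ when the walker is at $x$. Replace each operation $A$ of the algorithm by $\mathsf V_z^\dagger A\mathsf V_z$. On-site unitaries are unchanged.

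*Queries.* Neither the algorithm nor $\mathsf V_z$ touches a register with $z_i=0$, so each such register stays in $|\mu_i\rangle$. On this subspace,
$$\mathsf V_z^\dagger\mathsf O_z\mathsf V_z=\mathsf V_{\mathbf 1}^\dagger\mathsf O_{\mathbf 1}\mathsf V_{\mathbf 1},$$
where $\mathbf 1$ is the all-ones string. Indeed, at position $x$ the operator $\mathsf V_{\mathbf 1}$ puts those registers in the states $\psi_i(x)$, which by condition 1 cannot trigger a query. The right side does not depend on $z$, so the simulator applies it at no cost.

*Shifts.* A basis state moving from $x$ to $y$ acquires the register operation
$$\bigotimes_i\left[\mathsf V_i(y)^\dagger\mathsf V_i(x)\right]^{z_i}.$$
By condition 2, at most one factor is nontrivial. By Eq. (S1), the eigenphases of that factor have modulus at most $3\theta$. A conjugated shift is therefore a phase gate of Lemma 3 with $\phi_0=3\theta$, followed by the original shift.

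*Endpoints.* The simulator applies $\mathsf V_z^\dagger$ at the start and $\mathsf V_z$ before the final measurement. Each costs two queries, because only one bit of $z$ matters at any position. Lemma 3 with $J=2(d^2+1)T$ completes the proof. ∎

## S4. The square lattice

*Proof of Theorem 1.* Put
$$R=\left\lfloor\frac{L}{3\lceil\sqrt n\,\rceil}\right\rfloor,\qquad\rho=\lceil\sqrt\kappa\,\rceil .$$
The hypothesis $N\ge10^6n\kappa$ gives
$$R\ge\frac{L}{12\sqrt n},\qquad \frac R\rho\ge\frac1{24}\sqrt{\frac N{n\kappa}}>41,\qquad \ln\frac R\rho\ge\frac14\ln\frac N{n\kappa}.\tag{S2}$$
Choose $n$ disjoint cells of side $3R$. In cell $i$, let $m$ be uniform on the central $R\times R$ box. Let $M_i$ be the translate by $m$ of a fixed set of $\kappa$ points of sup-norm at most $\rho$. With $j=|x-m|_\infty$, define
$$w(x,m)=\begin{cases}0,&j\le\rho,\\ \ln(j/\rho)/\ln(R/\rho),&\rho<j<R,\\1,&j\ge R,\end{cases}$$
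and let $\psi_i(x)$ be the normalized vector in Eq. (1). Condition 1 of Proposition 4 holds because $w$ vanishes on the cluster. Condition 2 holds because $w=1$ on the boundary of the cell and outside it.

Fix an edge $\{x,y\}$. For $j\ge1$, at most $2(2j+1)\le6j$ centres $m$ have distances $j$ and $j+1$ from its endpoints. The weights then differ by at most $1/[j\ln(R/\rho)]$, and they differ only if $\rho\le j<R$. Hence
$$\mathbb E_m[w(x,m)-w(y,m)]^2\le\frac{6}{R^2\ln^2(R/\rho)}\sum_{j=\rho}^{R-1}\frac1j\le\frac{12}{R^2\ln(R/\rho)}.$$
Also, $w(x,m)\ge1/2$ unless $|x-m|_\infty<\sqrt{\rho R}$. The exception covers at most $9\rho R\le R^2/2$ centres, so $\mathbb E_mw(x,m)^2\ge1/8$.

Normalizing two vectors $v,v'$ leaves them at distance at most $2\|v-v'\|/\|v\|$. By Eq. (S2), condition 3 therefore holds with
$$\theta=\frac{20}{R\sqrt{\ln(R/\rho)}}\le480\sqrt{\frac{n}{N\ln(N/n\kappa)}}.$$
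Proposition 4 with $d=4$ gives Eq. (3). ∎

## S5. Lower bounds

All three bounds use the same calculation. Take $n=Br$ and $\ln(1/\delta)\le c'r$. Suppose that the simulation, followed by at most $r$ further queries, solves a problem that needs $c\sqrt{nr}$ queries, with $c$ and $c'$ independent of $B$. Then
$$c\sqrt B\,r\le C_1T\sqrt{\frac{Br}{N\ln(N/n\kappa)}}+(C_1c'+1)r .$$
Fix an integer $B\ge2$ with $c\sqrt B\ge2(C_1c'+1)$. Whenever $N\ge10^6Br\kappa$, we obtain
$$T\ge\frac c{2C_1}\sqrt{Nr\ln\frac{N}{Br\kappa}}.\tag{S3}$$
Below, $C$ is a sufficiently large absolute constant and $C_0=2C$.

*Lower bound in Theorem 2.* First assume $s\le N/C$. Take $r=s$, $\kappa=\lceil k/s\rceil$ and $\delta=\varepsilon/3$. Then $\ln(1/\delta)\le2s$ and $r\kappa\le2\max\{k,s\}$.

The set $\mathcal M_z$ is empty for $z=0$ and has at least $k$ vertices for $|z|\ge s$. A decision algorithm thus yields a solution of (Q3), with error at most $4\varepsilon/3\le\min\{1/3,2^{2-s}\}$. So does a search algorithm: query the bit of the cell containing its output, and accept only if that bit is one. Equation (S3) gives Eq. (4).

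If $s>N/C$, use the bound for error $2^{-\lfloor N/C\rfloor}$, which is $\Omega(N)$. ∎

*Lower bound in Theorem 3.* First assume $r=t+s\le N/C$, and write $f_j$ for the value of $f$ on $j$ marks. By minimality of $t$, either $f_{t-1}\ne f_t$ or $f_{N-t+1}\ne f_{N-t}$. We may assume the former by complementing the input. This is free, since a query to the complement is the on-site unitary $\bigoplus_xO_x$ followed by a query with $O_x^\dagger$.

Take $\kappa=1$ and $\delta=\varepsilon/3$. Since $2t\le n\le N-t$, the $n$-bit function $z\mapsto f_{|z|}$ has the same parameter $t$. By (Q1) it needs $\Omega(\sqrt{nr})$ queries at error $4\varepsilon/3$, and Eq. (S3) applies.

If $r>N/C$, note that all operations between two consecutive local steps can be simulated with two ordinary queries to the $N$-bit input. Then (Q1) gives $2(T+1)=\Omega(\sqrt{Nr})=\Omega(N)$. ∎

*Lower bound in Theorem 4.* Take $r=k$, $\kappa=1$ and $\delta=2^{-\gamma k-1}$. After the simulation, accept if the listed vertices lie in $k$ distinct cells whose bits are all one. This check uses $k$ queries and never accepts when $|z|<k$. When $|z|=k$, it accepts with probability at least $2^{-\gamma k-1}>2^{-(\gamma+2)k}$. Apply (Q2) with $\gamma+2$, and then Eq. (S3). ∎

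## S6. Exact tests

A *tick* is one shift together with on-site unitaries and $O(1)$ queries. The walker carries a list of vertices, and a marked vertex is *active* if it is not on the list. We begin with a form of quantum-walk detection [8,9].

**Lemma 5 (Weak test).** *For an $\ell\times\ell$ square there is a unitary $X=X^\dagger$ made of $\tau_\ell=O(\ell\sqrt{\ln2\ell})$ ticks, and an input-independent state $\xi$ at its corner, with the following property. The number $q=\langle\xi|X|\xi\rangle$ equals one if the square has no active vertex, and otherwise $|q|\le1/2$.*

*Proof.* Give each vertex four outgoing arcs, using loops in place of missing neighbours. Let $u$ be the uniform state on the arcs, with entries $1/(2\ell)$. Let $W=\Sigma\mathsf C$, where $\Sigma$ reverses arcs and fixes loops. The coin $\mathsf C$ is $-I$ at active vertices and the reflection about the uniform coin state elsewhere. With no active vertex, $Wu=u$.

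Otherwise fix an active vertex $m$. Let $\mathcal I$ be the unit electric current that enters at $m$ and leaves uniformly through all vertices of the square. It is an average of two-terminal unit currents. By convexity, its energy is at most the largest effective resistance in the square, which is $O(\ln2\ell)$ [23].

Regard $\varphi=2\ell\,\mathcal I$ as an antisymmetric function on arcs, zero on loops. Then $\|\varphi\|^2=O(\ell^2\ln2\ell)$, and $u+\varphi$ sums to zero over the arcs leaving any vertex other than $m$. Hence $\mathsf C(u+\varphi)=-(u+\varphi)$, and so $(I-W)(u+\varphi)=2u$. Telescoping gives
$$\Big\|\frac1J\sum_{j<J}W^ju\Big\|\le\frac{\|u+\varphi\|}{J}\le\frac12$$
for some $J=O(\ell\sqrt{\ln2\ell})$ that does not depend on the input.

Let $\mathcal A$ prepare $u$ from the corner and a uniform counter $j<J$, apply $W^j$, and undo both preparations. Preparing $u$ along one row and then along all columns takes $O(\ell)$ ticks. The return amplitude $\langle0|\mathcal A|0\rangle=J^{-1}\sum_j\langle u|W^j|u\rangle$ is real. Take
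$$X=|1\rangle\langle0|\otimes\mathcal A+|0\rangle\langle1|\otimes\mathcal A^\dagger,\qquad \xi=|+\rangle|0\rangle .\qquad∎$$

An *ideal test* of size $\ell$ acts on the square whose corner is at the walker's position. It applies the phase $-1$ if the square contains an active vertex, and $+1$ otherwise. It may be controlled by the workspace, and we charge it $\tau_\ell$ ticks.

The next proposition implements such tests. It is related to purifiers [19,24] and to Sherstov's robust polynomials [25], and it uses generating functions of first-return amplitudes [26].

**Proposition 6 (Exact tests).** *Consider a unitary circuit of ticks and ideal tests, with total charge $T_0$, in which no test is charged more than $\tau$. It can be implemented within distance $\delta$ by $O(T_0+\tau\ln(1/\delta))$ ticks.*

*Proof.* Let $\mathcal P$ be the space of the ideal circuit. Embed it in a larger space $\mathcal K$ by adding the scratch registers of Lemma 5 in their initial state, and an anchor register equal to the position. Membership in $\mathcal P$ is an on-site condition.

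Let $X$ perform the weak test for the square and list named by the anchor and workspace, leaving these labels unchanged. Set $X=I$ when the control is off or the square does not fit. Each basis vector $\xi$ of $\mathcal P$ then lies in its own invariant sector. If $q\ne1$, there is a unit vector $\xi'\perp\mathcal P$ with
$$X\xi=q\xi+\sqrt{1-q^2}\,\xi',\qquad X\xi'=\sqrt{1-q^2}\,\xi-q\xi' .$$

Replace each ideal test by a loop. Apply $X$ and let the component in $\mathcal P$ exit. Multiply the remainder by $-1$ and repeat. The exit amplitude is $q$ after one pass and $-(1-q^2)q^{j-2}$ after $j\ge2$ passes. The generating function is therefore
$$\Phi_q(v)=v\,\frac{q-v}{1-qv}\quad(|q|\le1/2),\qquad \Phi_1(v)=v .$$
In both cases $\Phi_q(1)$ is exactly the phase of the ideal test. For $1\le|v|\le4/3$,
$$|\Phi_q(v)|\le|v|\,\frac{2|v|-1}{2-|v|}\le|v|^5 .\tag{S4}$$
The last inequality holds because the fraction equals one at $|v|=1$, and its logarithm has derivative at most four with respect to $\ln|v|$.

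Next introduce a program counter, and assume the circuit begins with an ordinary tick. Give every ordinary tick its own copy of $\mathcal P$, and every tick inside an $X$ its own copy of $\mathcal K$. Let $S$ apply to each copy its tick and pass the result to the next copy, with two modifications:

* At the end of a test, the component orthogonal to $\mathcal P$ returns to the first copy of that test, multiplied by $-1$.
* The final output returns to the first copy of the circuit.

These transfers permute on-site summands, so $S$ is unitary and is itself one tick.

Take the first copy as the space $\mathcal P$ of Lemma 2. Then $\zeta\Gamma(\zeta)$ is the ideal circuit with each ordinary tick multiplied by $\zeta$, and each test replaced by the diagonal operator $\Phi_q(\zeta^{\tau_\ell})$. In particular, $\Gamma(1)$ is the ideal circuit.

Put $\lambda=1/(4\tau)$. Since $e^{1/4}<4/3$, the function $\Gamma$ is analytic for $|\zeta|\le e^\lambda$, and Eq. (S4) gives $\|\Gamma\|\le e^{5\lambda T_0}$ on the boundary. Lemma 2 proves the claim, because its other operations are on site. ∎

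## S7. Matching algorithms

**Proposition 7 (Listing).** *Let $t,s\ge1$ be integers and $r=\min\{t+s,N\}$. For any marked set $\mathcal M$, one can output $\min\{t,|\mathcal M|\}$ distinct marked vertices, with error at most $2^{-s}$, in $O(\sqrt{Nr\ln(eN/r)})$ ticks.*

*Proof.* If $t+s\ge N$, visit every vertex. Otherwise let $\ell$ be the power of two with $\ell\le\sqrt{N/r}<2\ell$. Cover the lattice with at most $16r$ squares of side $\ell$, overlapping at the boundary if necessary. Order them so that consecutive corners are at distance at most $\ell$.

An ideal test controlled by a qubit in the state $|+\rangle$ returns its answer exactly. Each round begins by testing the current square.

* If it has no active vertex, move to the next square.
* Otherwise test its quarters and enter the first one with an active vertex. Continue down to a single vertex, add that vertex to the list, and return.

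Once the list has $t$ entries or the last square has been passed, the walker idles. One of these events occurs within $16r+t$ rounds.

Retain all answers and moves in the workspace, and pad the branches to a common schedule. This gives a unitary circuit. One round has charge $O(\sum_{2^j\le\ell}\tau_{2^j})=O(\ell\sqrt{\ln2\ell})$. Proposition 6 with $\delta=2^{-s}$ therefore gives
$$O\left((r+s)\,\ell\sqrt{\ln2\ell}\right)=O\left(\sqrt{Nr\ln(eN/r)}\right)$$
ticks. ∎

*Upper bounds in Theorems 3 and 4.* For Theorem 3, list up to $t$ marked vertices and then up to $t$ unmarked ones, each with error $2^{-s-1}$. If either list has fewer than $t$ entries, the number of marks is known. Otherwise it lies in $[t,N-t]$, where $f$ is constant. For Theorem 4, use Proposition 7 with $t=s=k$. ∎

*Upper bound in Theorem 2.* For $k<4s$, use Proposition 7 with $t=1$. For $k\ge4s$ we first apply random thinning [5,12]. Put
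$$\beta=\left\lfloor\tfrac12\sqrt{k/s}\right\rfloor,\qquad L'=\lfloor L/\beta\rfloor ,$$
so that $s\le L'^2\le16Ns/k$. Partition the lattice into $L'\times L'$ rectangular blocks with sides in $[\beta,2\beta]$. Each block has area at most $k/s$.

Choose one uniformly random representative in each block, independently. If block $i$ has $k_i$ marks, the probability that no representative is marked is at most
$$\exp\Big(-\sum_ik_i\,s/k\Big)\le e^{-s}.$$
Run Proposition 7 on the coarse lattice of block corners, with $t=1$ and error $2^{-s-2}$. A coarse shift is carried along paths of length $O(\beta)$ through spare levels, as in the routing lemma of Ref. [12]. A coarse query is a trip to the representative and back. The number of local steps is therefore
$$O\left(\beta\sqrt{L'^2s\ln(eL'^2/s)}\right)=O\left(\sqrt{Ns\ln(eN/k)}\right).$$
Since $s\ge2$, the total error is at most $e^{-s}+2^{-s-2}\le2^{-s}\le\varepsilon$. Accepting when the list is nonempty solves the decision problem. ∎

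## References

[1] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[2] H. Buhrman, R. Cleve, R. de Wolf and C. Zalka, FOCS 1999; arXiv:cs/9904019.

[3] R. de Wolf, *A note on quantum algorithms and the minimal degree of ε-error polynomials for symmetric functions*, arXiv:0802.1816.

[4] H. Klauck, R. Špalek and R. de Wolf, SIAM J. Comput. **36**, 1472 (2007); arXiv:quant-ph/0402123.

[5] S. Aaronson and A. Ambainis, Theory Comput. **1**, 47 (2005).

[6] A. Ambainis, J. Kempe and A. Rivosh, SODA 2005.

[7] A. Tulsi, Phys. Rev. A **78**, 012310 (2008).

[8] M. Szegedy, FOCS 2004.

[9] A. Belovs, *Quantum walks and electric networks*, arXiv:1302.3143.

[10] P. Høyer and M. Komeili, arXiv:1612.08958.

[11] J. Burke and C. McGoldrick, arXiv:2608.23002.

[12] W. Li, *Electrostatic Limits on Quantum Spatial Search*, arXiv:2610.23560.

[13] A. Ambainis, J. Comput. Syst. Sci. **64**, 750 (2002).

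[14] M. Zhandry, CRYPTO 2019.

[15] R. Cleve, D. Gottesman, M. Mosca, R. D. Somma and D. Yonge-Mallo, STOC 2009.

[16] P. Arrighi, V. Nesme and R. Werner, J. Comput. Syst. Sci. **77**, 372 (2011).

[17] D. Coppersmith and T. J. Rivlin, SIAM J. Math. Anal. **23**, 970 (1992).

[18] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[19] A. Belovs, S. Jeffery and D. Yolcu, *Taming quantum time complexity*, arXiv:2311.15873.

[20] B. Chen, M. Gao, X. Wang and S. Zhou, *Time-dependent Hamiltonian simulation with optimal query complexity*, arXiv:2608.06094.

[21] D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, Phys. Rev. Lett. **114**, 090502 (2015).

[22] D. Motlagh and N. Wiebe, PRX Quantum **5**, 020368 (2024).

[23] A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky and P. Tiwari, Comput. Complex. **6**, 312 (1996).

[24] A. Belovs and S. Jeffery, *Space-efficient quantum error reduction without log factors*, arXiv:2502.09249.

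[25] A. A. Sherstov, Theory Comput. **9**, 593 (2013).

[26] F. A. Grünbaum, L. Velázquez, A. H. Werner and R. F. Werner, Commun. Math. Phys. **320**, 543 (2013).
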